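\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Essential normality and commuting lifts]{Essential normality, commuting lifts and pseudoconvexity}
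\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=(T_1,T_2)$ be a pair of operators whose images in the Calkin algebra are commuting normal elements, with joint spectrum $X\subset\C^2$. We study when $T$ is a compact perturbation of a commuting pair.

We solve the stable form of this problem for every compact set $X$. The pair $T$ can be made to commute, after adding a commuting pair with essential spectrum in $X$, if and only if its Chern class on the unbounded component of $\C^2\setminus X$ is the class of a bounded divisor.

We solve the problem itself whenever $\C^2\setminus X$ has at most one bounded component, and whenever $X$ is a closed topological manifold. The answer depends on the sign of the Fredholm index: a negative index is never an obstruction, while a positive index forces a form of pseudoconvexity. The main construction produces a commuting essentially normal pair from any holomorphic line bundle on any bounded open subset of $\C^2$.

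We also show that Lin's theorem on almost normal matrices fails for pairs of exactly commuting matrices.
\end{abstract}

\subjclass[2020]{47A13, 47A53, 19K33, 32D10, 32W05}
\keywords{Essentially normal operators, Calkin algebra, commuting lifts, Koszul complex, pseudoconvexity, almost normal matrices}

\maketitle

\section{Introduction, notation and preliminaries}

This paper concerns the converse of the question behind Arveson's conjecture on essential normality. The conjecture starts from a commuting tuple attached to a variety $V$ and asserts that the tuple is normal modulo the compact operators. Kennedy and Shalit \cite{KS} identified $C(\partial V)$ as the C*-envelope of its image in the Calkin algebra, and showed that essential normality amounts to hyperrigidity. The conjecture has now been proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1,DFT2}. Thus every homogeneous variety gives an element of the Brown--Douglas--Fillmore group $\Ext(\partial V)$ that is represented by exactly commuting operators. Here we start from commuting normal elements of the Calkin algebra and ask whether they come from commuting operators at all. We treat pairs, and we assume no regularity of the spectrum.

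Index obstructions to perturbing operators into commuting ones go back to Berg and Olsen \cite{BO}. Putinar \cite{Put} and Levy \cite{Lev1,Lev2} related the invariants of a commuting tuple to the coherent homology sheaves of its Koszul complex, which gives necessary conditions (see also \cite{EP}). Commuting examples come from varieties, as above, and from Bergman spaces of pseudoconvex domains \cite{Sal}. Our aim is to find conditions that are both necessary and sufficient.

\subsection{Preliminaries}
Hilbert spaces are separable. A pair $T=(T_1,T_2)$ of operators on $H$ is \emph{essentially normal} if its image in the Calkin algebra consists of commuting normal elements. We do not assume that $T_1$ and $T_2$ commute. We say that $T$ \emph{lifts} if there are compact operators $K_1,K_2$ such that $T_1+K_1$ and $T_2+K_2$ commute.

Let $\Lambda$ be the exterior algebra on generators $e_1,e_2$, and let $\iota_1,\iota_2$ be the contractions with the dual basis. For $\lambda\in\C^2$ put
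\[
\delta_\lambda=\sum_{j}(T_j-\lambda_j)\otimes\iota_j,\qquad
D_\lambda=\delta_\lambda+\delta_\lambda^*:H\otimes\Lambda^{\rm even}\to H\otimes\Lambda^{\rm odd}.
\]
Let $\sigma_e(T)$ be the set of $\lambda$ for which $D_\lambda$ is not Fredholm. If $T$ is essentially normal, this is its joint spectrum in the Calkin algebra. If $T$ commutes, then $(H\otimes\Lambda,\delta_\lambda)$ is its Koszul complex. We denote the homology spaces by $H_i(T-\lambda)$, so that $H_2$ is the joint kernel, and the Taylor spectrum by $\sigma(T)$. For $\lambda\notin\sigma_e(T)$, the kernel of $D_\lambda$ is $H_0\oplus H_2$ and the cokernel is $H_1$ \cite{Cur}.

Fix a nonempty compact set $X\subset\C^2$ and put $U=\C^2\setminus X$. The unbounded component of $U$ is denoted by $U_\infty$, and the bounded components are the \emph{holes} of $X$. If $\sigma_e(T)\subseteq X$, the family $(D_\lambda)$ defines an element $\Ind(T)$ of $K^0(U)$, the group of homotopy classes of maps from $U$ to the Fredholm operators. We write
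\[
\ind_T:U\to\Z,\qquad c(T)\in H^2(U;\Z)
\]
for its rank and its first Chern class. Both are additive, and both are unchanged by compact perturbations. With our convention, the coordinate functions on the Bergman space of the ball have index $+1$ in the ball.

A \emph{divisor} on an open set is a locally finite sum of closed irreducible analytic curves, with integer coefficients of either sign. It is \emph{bounded} if its support is bounded in $\C^2$. A map $\varphi$ into $\C^2$ is \emph{proper over $U$} if $\varphi^{-1}(U)\to U$ is proper. Riemann domains are unramified.

\begin{definition}
A component of $U$ is \emph{Stein covered} if it lies in the image of a Stein Riemann domain $\pi:R\to\C^2$ such that $\pi$ is bounded and proper over $U$.
\end{definition}

For example, a hole is Stein covered if it lies in a bounded pseudoconvex open set whose boundary is contained in $X$. A map $\pi$ as in the definition is a finite covering over each component of $U$ that it meets. In particular its image misses $U_\infty$.

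\subsection{Overview of the paper}
Let $T$ be essentially normal with $\sigma_e(T)=X$. Our main results are in Section \ref{sec:main}. Theorem \ref{thm:stable} holds for every $X$. It states that $T\oplus C$ lifts for some commuting essentially normal $C$ with $\sigma_e(C)\subseteq X$ if and only if $c(T)|_{U_\infty}$ is the class of a bounded divisor. No summand is needed if the index is negative in every hole.

Theorem \ref{thm:main} applies when $X$ has at most one hole, and also when $X$ has finitely many components, each with at most one hole. It states that $T$ lifts if and only if each component $\Omega$ of $U$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(A)] $\ind_T<0$ on $\Omega$;
\item[(B)] $\ind_T=0$ on $\Omega$, and $c(T)|_\Omega$ is the class of a bounded divisor;
\item[(C)] $\Omega$ is Stein covered.
\end{enumerate}
In particular, the liftable elements of $\Ext(X)$ need not form a group. For other sets $X$, the unstabilized problem is not completely settled here; the remaining gap is described at the end of Section \ref{sec:main}.

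The necessity of these conditions is proved in Sections \ref{sec:index} and \ref{sec:eigen}. Section \ref{sec:index} is known in substance from \cite{BDF,KKS,Put,Lev1}. In Section \ref{sec:eigen} we continue joint eigenvectors to a Stein domain.

Section \ref{sec:models} constructs the commuting pairs needed for sufficiency. The key case is that of an arbitrary bounded open set. There we replace holomorphic functions by harmonic $(0,1)$-forms with values in a line bundle whose curvature has trace zero. The idea of representing an extension on the kernel of a maximal Dirac operator is due to Baum, Douglas and Taylor \cite{BDT}. Our operators commute for the same reason as in the Nahm transform \cite[Chapter 3]{DK}: they act on the middle cohomology of a complex with three terms.

In Section \ref{sec:Lin} we turn to matrices. We construct commuting pairs that are almost normal, but far from every commuting pair of normal matrices.

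\section{Index classes}\label{sec:index}

We first recall that $\ind_T$ and $c(T)$ are complete invariants, and then describe them for commuting pairs.

\begin{proposition}\label{prop:BDF}
Two essentially normal pairs $T,T'$ with essential spectrum $X$ are unitarily equivalent modulo the compacts if and only if $\ind_T=\ind_{T'}$ and $c(T)=c(T')$.
\end{proposition}

\begin{proof}
The open $4$-manifold $U$ has the homotopy type of a complex of dimension at most $3$. So an element of $K^0(U)$ is determined by its rank and first Chern class. By \cite{BDF}, the pair $T$ is classified by its class $\tau\in\Ext(X)=KK^1(C(X),\C)$. It remains to see that $\Ind(T)$ determines $\tau$. This is Alexander duality for $\Ext$ (compare \cite{KKS}), and we recall the argument.

The image of $D_\lambda$ in the Calkin algebra is the image of $\beta(z-\lambda)\in GL_2(C(X))$, where $\beta$ is the Bott generator of $K^1(\C^2\setminus\{0\})$. So $\Ind(T)$ is, up to sign, the product of $[\beta(z-\lambda)]\in RKK^1(U;\C,C(X))$ with $\tau$. The duality $RKK^*(U;\C,B)\cong KK^*(C_0(U),B)$ of \cite[\S4]{Kas} is natural in $B$. It carries this product to $\theta\otimes\tau$, for a fixed $\theta\in KK^1(C_0(U),C(X))$.

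The group $K_*(C_0(U))$ is the compactly supported K-homology of $U$, and $\theta$ acts on it as the slant product with $\beta(z-\lambda)$. By topological Alexander duality, this maps the reduced K-homology isomorphically onto $K^{*+1}(X)$. Hence $\theta$, together with the Dirac class in $KK(C_0(U),\C)$, induces an isomorphism in K-theory. By \cite{RS} it is a KK-equivalence, so $\tau\mapsto\theta\otimes\tau$ is injective.
\end{proof}

For the rest of this section and the next, $C$ is a commuting pair on $H$ with $\sigma_e(C)\subseteq X$. It need not be essentially normal.

\begin{lemma}\label{lem:reduce}
Near $p\in U$, the Koszul complex of $C-\lambda$ is holomorphically isomorphic to the direct sum of an exact complex and a finite dimensional complex
\[
H_2(C-p)\xrightarrow{\ d_\lambda\ }H_1(C-p)\xrightarrow{\ d_\lambda\ }H_0(C-p).
\]
Here $d_p=0$, and $\partial d_\lambda/\partial\lambda_j$ at $p$ is the map induced by $-\iota_j$.
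\end{lemma}

\begin{proof}
Split $H\otimes\Lambda^i=B_i\oplus H_i\oplus G_i$, where $B_i$ is the range and $B_i\oplus H_i$ is the kernel of $\delta_p$. The block $\delta_{BG}:G_i\to B_{i-1}$ of $\delta_\lambda$ is invertible near $p$. Gaussian elimination splits it off and leaves the differential $\delta_{HH}-\delta_{HG}\delta_{BG}^{-1}\delta_{BH}$. The second term vanishes to second order at $p$.
\end{proof}

We call this the \emph{reduced complex} at $p$. It shows that $\sigma(C)\cap U$ is analytic. It also shows that on each component $\Omega$ of $U$, the dimension of $H_i(C-\lambda)$ takes a constant value $h_i(\Omega)$ off a proper analytic subset. Thus $\ind_C=h_0-h_1+h_2$, and all the $h_i$ vanish on $U_\infty$.

Let $C^t$ be the transposed pair on the dual of $H$. Its Koszul complex is dual to that of $C$. So it has the same spectra, and the degrees $i$ and $2-i$ are interchanged. Transposition preserves essential normality.

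\begin{lemma}\label{lem:divisor}
Suppose that all the $h_i(\Omega)$ vanish. Then $c(C)|_\Omega$ is the class of a bounded divisor $\sum n_VV$ supported on $Z=\sigma(C)\cap\Omega$.

Suppose also that at a smooth point $p\in V$ of $Z$, the reduced complex has just two terms, both of dimension $n$, and that its derivative in a direction transverse to $V$ is invertible. Then $n_V=n$ if these terms have degrees $1,0$, and $n_V=-n$ if they have degrees $2,1$.
\end{lemma}

\begin{proof}
The set $Z$ is bounded and analytic, of dimension at most one, and $D_\lambda$ is invertible off $Z$. Hence $c(C)|_\Omega$ is the image of a relative Chern class in $H^2(\Omega,\Omega\setminus Z;\Z)$. This group is the second Borel--Moore homology group of $Z$, which is the group of divisors supported on $Z$.

The coefficient $n_V$ is found by restricting to a small disc through $p$ transverse to $V$. An isomorphism of complexes changes $D_\lambda$ only through a change of metrics, so we may use the reduced complex. On the disc, $\det d_\lambda$ has a zero of order $n$. It is a section of the determinant of the index bundle in the first case, and of its dual in the second.
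\end{proof}

\section{Joint eigenvectors and Stein domains}\label{sec:eigen}

We now show that the extreme homology spaces $H_0$ and $H_2$ can live only on special open sets.

An $H$-valued function is \emph{meromorphic} if it is locally a holomorphic $H$-valued function divided by a scalar holomorphic function. We use two classical facts about a connected Riemann domain $R$ over $\C^2$. Its envelope of holomorphy $\widehat R$ is Stein, and holomorphic functions, scalar or $H$-valued, extend to $\widehat R$ \cite{JP}. Every scalar meromorphic function on $R$ is a quotient of two holomorphic functions on $R$ \cite{KaSa}.

\begin{lemma}\label{lem:mero}
Every $H$-valued meromorphic function $f$ on $R$ extends meromorphically to $\widehat R$.
\end{lemma}

\begin{proof}
The function $f$ has poles along countably many irreducible curves. For each of them, the vectors $y$ such that $\langle f,y\rangle$ has a pole of smaller order than $f$ form a proper closed subspace of $H$. By Baire's theorem, there is $y$ such that $\langle f,y\rangle$ and $f$ have the same polar divisor. Choose a holomorphic function $g\not\equiv0$ on $R$ such that $g\langle f,y\rangle$ is holomorphic. Then $gf$ is holomorphic off a discrete set, and hence everywhere. Both $gf$ and $g$ extend to $\widehat R$.
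\end{proof}

\begin{proposition}\label{prop:eigen}
Suppose that $h_0(\Omega)+h_2(\Omega)>0$. Then there is a connected Stein Riemann domain $\pi:R\to\C^2$ such that
\begin{enumerate}
\item $\pi^{-1}(\Omega)\to\Omega$ is biholomorphic;
\item $\pi(R)\subseteq\sigma(C)$, and $h_0+h_2>0$ on every component of $U$ that meets $\pi(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After transposing if necessary, we may assume that $k=h_2(\Omega)>0$. Choose $y_1,\ldots,y_k\in H$ such that the functionals $\langle\cdot,y_i\rangle$ are coordinates on the joint kernel of $C-\lambda$ at one generic point of $\Omega$. By Lemma \ref{lem:reduce} and the identity theorem, the same holds off a proper analytic subset of $\Omega$. Off this subset the equations
\begin{equation}\label{eq:eigen}
(C_j-\lambda_j)f(\lambda)=0\ \ (j=1,2),\qquad
\big(\langle f(\lambda),y_i\rangle\big)_{i=1}^k=(1,0,\ldots,0)
\end{equation}
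have a unique solution. Cramer's rule, applied in the reduced complex, shows that $f$ is meromorphic on $\Omega$.

In the space of germs of $H$-valued meromorphic functions on $\C^2$, let $R$ be the connected component containing the germs of $f$. It is a Riemann domain, and it carries a continuation $\tilde f$ of $f$. By Lemma \ref{lem:mero}, $\tilde f$ extends to $\widehat R$. Taking germs of the extension gives a left inverse of the canonical map $R\to\widehat R$. That map is therefore injective, with open and closed image. So $R\cong\widehat R$ is Stein.

The equations (\ref{eq:eigen}) persist under continuation. By uniqueness, every germ of $\tilde f$ over $\Omega$ is a germ of $f$, which gives (1). Away from its poles, $\tilde f(r)$ is a nonzero joint eigenvector with eigenvalue $\pi(r)$. Since $\pi$ is open, this gives (2).
\end{proof}

\section{Commuting models}\label{sec:models}

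\subsection{Pairs acting on harmonic forms}
All our models come from one construction. Let $M$ be a Hermitian complex manifold of dimension one or two, with countably many components. Let $L$ be a Hermitian holomorphic line bundle on $M$. Let $\varphi:M\to\C^2$ be holomorphic and proper over $U$, with finite fibres over $U$, and assume that $\varphi$ and $|d\varphi|$ are bounded.

Let $A^q$ be the space of square integrable $L$-valued $(0,q)$-forms, and fix $m\in\{0,1\}$. For $q<m$, give $\db:A^q\to A^{q+1}$ its minimal domain, the graph closure of the test forms. For $q\geq m$, give it its maximal domain. These closed operators form a complex. Let $\cD^q=\dom\db\cap\dom\db^*\subseteq A^q$, with the graph norm. We assume that for every $q\neq m$,
\begin{gather}
\|u\|\leq \mathrm{const}\cdot(\|\db u\|+\|\db^*u\|),\qquad u\in\cD^q,\label{eq:gap}\\
u\mapsto|d\varphi|\,u\ \text{ is compact from $\cD^q$ to $A^q$.}\label{eq:compact}
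\end{gather}
By (\ref{eq:gap}), all the differentials have closed range and the complex is exact outside degree $m$. Put
\[
H=\ker\db\ominus\ran\db\subseteq A^m,\qquad C_j=P\varphi_j|_H,
\]
where $P$ is the projection onto $H$.

\begin{proposition}\label{prop:harmonic}
The pair $C$ is commuting and essentially normal, and $\sigma_e(C)\subseteq X$. For $\lambda\in U$ and $k\in\Z$,
\begin{equation}\label{eq:homology}
H_{m+k}(C-\lambda)\cong\bigoplus_{p\in\varphi^{-1}(\lambda)}H_k(\varphi-\lambda;\cO(L)_p),
\end{equation}
where the terms on the right are the Koszul homology spaces of the stalks. The isomorphism commutes, up to sign, with $\iota_1$ and $\iota_2$.
\end{proposition}

\begin{proof}
Both $\ker\db$ and $\ran\db$ are invariant under $\varphi_1$ and $\varphi_2$, so $C$ commutes.

Let $f=g\circ\varphi$ with $g\in C^\infty(\C^2)$. Then $f$ is bounded and $|df|\leq\mathrm{const}\cdot|d\varphi|$, so multiplication by $f$ preserves the domains of $\db$ and $\db^*$. Every $\alpha\in A^m\ominus H$ can be written as $\db w+\db^*v$, where $w\in\cD^{m-1}$ and $v\in\cD^{m+1}$ depend boundedly and linearly on $\alpha$. Since $P$ annihilates $\db(fw)$ and $\db^*(fv)$,
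\[
Pf\alpha=P[f,\db]w+P[f,\db^*]v .
\]
The two commutators are bundle maps bounded by a multiple of $|d\varphi|$. By (\ref{eq:compact}), $Pf(1-P)$ is compact. Hence $g\mapsto P(g\circ\varphi)|_H$ is a $*$-homomorphism modulo the compacts, and $C$ is essentially normal.

If $g\in C_c^\infty(U)$, then $f$ has compact support. The elements of $H$ satisfy an elliptic system, so $f|_H$ is compact by Rellich's theorem. Thus $\sigma_e(C)\subseteq X$.

To compute the homology, let $\cE$ be the complex of smooth forms in $\dom\db$. A closed element of $\cE$ is the sum of a harmonic form and a form $\db w$ with $w\perp\ker\db$. Both the harmonic form and $w$ are smooth, by ellipticity. So the only cohomology of $\cE$ is $H$, in degree $m$, and $\varphi_j$ acts on it as $C_j$.

Let the $e_j$ anticommute with $1$-forms and have degree $-1$. Give $\cE\otimes\Lambda$ the differential
\[
b=\sum_j(\varphi_j-\lambda_j)\iota_j-\db .
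\]
By the preceding paragraph, its cohomology in degree $-k$ is $H_{m+k}(C-\lambda)$.

We localize this complex with the Bochner--Martinelli form, in the formalism of \cite{And}. On $\C^2\setminus\{\lambda\}$ put
\[
s=|z-\lambda|^{-2}\sum_j(\bar z_j-\bar\lambda_j)e_j,\qquad u=s+s\wedge\db s .
\]
Then $bu=1$, where $b$ is formed with $z$ in place of $\varphi$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\lambda$. The form $v=(1-\chi)u$ is smooth on $\C^2$, and
\begin{equation}\label{eq:weight}
\gamma=1-bv
\end{equation}
is supported in the support of $\chi$. Multiplication by $\varphi^*v$ is a homotopy between the identity and multiplication by the compactly supported form $\varphi^*\gamma$. It acts on $\cE\otimes\Lambda$, because $\varphi^*v$ and its $\db$-derivative are bounded and the minimal domain is contained in the maximal one. It also acts on the complex of all smooth forms, and on the subcomplex of compactly supported ones.

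The quotient of either larger complex by the compactly supported one is therefore exact. So all three complexes have the same cohomology. The complex of all smooth forms computes the hypercohomology of the Koszul complex of $\varphi-\lambda$ on the sheaf $\cO(L)$. The homology sheaves of that complex are supported on the finite set $\varphi^{-1}(\lambda)$, and (\ref{eq:homology}) follows. Every step is compatible with $\iota_1$ and $\iota_2$.
\end{proof}

\subsection{Stein domains and curves}
For $m=0$ the construction gives weighted Bergman spaces.

\begin{lemma}\label{lem:stein}
Let $M$ be Stein and let $\varphi:M\to\C^2$ be holomorphic. There are metrics on $M$ and on its canonical bundle $L$ such that $|d\varphi|$ is bounded and (\ref{eq:gap}), (\ref{eq:compact}) hold with $m=0$.
\end{lemma}

\begin{proof}
Compose a smooth strictly plurisubharmonic exhaustion with a rapidly increasing convex function. This gives a function $\psi$ such that $|d\varphi|\to0$ at infinity in the K\"ahler metric $\omega=i\partial\db\psi$. Give $L$ the induced metric multiplied by $e^{-\psi}$.

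With $n=\dim M$, the space $A^q$ consists of $(n,q)$-forms with weight $e^{-\psi}$. On a Stein manifold with the metric $i\partial\db\psi$, complete or not, every $\db$-closed such form with $q\geq1$ is $\db$ of a square integrable form \cite{Dem}. This exactness gives (\ref{eq:gap}). Since $|d\varphi|\to0$, interior ellipticity and Rellich's theorem give (\ref{eq:compact}).
\end{proof}

\begin{corollary}\label{cor:stein}
Let $\pi:R\to\C^2$ be a Stein Riemann domain, with $\pi$ bounded and proper over $U$. There is a commuting essentially normal pair $C$ with $\sigma_e(C)\subseteq X$ such that $\ind_C(\lambda)=\#\pi^{-1}(\lambda)$, and such that $\sigma(C)$ misses $U\setminus\pi(R)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:stein} and Proposition \ref{prop:harmonic}. Each point of the fibre contributes one dimension to $H_0$ and nothing else.
\end{proof}

\begin{corollary}\label{cor:curves}
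For every bounded divisor $E$ on $U$, there is a commuting essentially normal pair $C$ with $\sigma_e(C)\subseteq X$, $\ind_C=0$ and $c(C)=[E]$.
\end{corollary}

\begin{proof}
First let $E=\sum n_VV$ be effective. Let $M$ be the disjoint union, over all $V$, of $n_V$ copies of the normalization of $V$. Its components are open Riemann surfaces, so $M$ is Stein. The natural map $\varphi:M\to U$ is bounded and finite. Let $C$ be the pair given by Lemma \ref{lem:stein} and Proposition \ref{prop:harmonic}. By (\ref{eq:homology}), $\sigma(C)\cap U$ is the support of $E$.

Let $p\in V$ be a smooth point of this support. Near each of its $n_V$ preimages, write $\varphi(t)-p=t\,a(t)$, where $a(0)\neq0$ is tangent to $V$. The local Koszul homology has $H_2=0$, while $H_0$ is spanned by $1$ and $H_1$ by $a_2e_1-a_1e_2$. Contraction with $v\in\C^2$ sends the latter to $v_1a_2-v_2a_1$. This is nonzero in $H_0$ when $v$ is transverse to $V$. Lemmas \ref{lem:reduce} and \ref{lem:divisor} now give $c(C)=[E]$ and $c(C^t)=-[E]$.

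A general divisor is a difference of effective ones, and we take a direct sum.
\end{proof}

\subsection{Arbitrary open sets}
We now take $m=1$. The estimates (\ref{eq:gap}) and (\ref{eq:compact}) are then needed only in degrees $0$ and $2$. In both degrees the boundary condition is the Dirichlet condition, and for this reason the shape of the boundary plays no role.

\begin{lemma}\label{lem:bundle}
Let $\Omega\subset\C^2$ be open. Every class in $H^2(\Omega;\Z)$ is the Chern class of a Hermitian holomorphic line bundle whose Chern connection satisfies
\begin{equation}\label{eq:tracefree}
[\nabla_1,\nabla_{\bar1}]+[\nabla_2,\nabla_{\bar2}]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The Laplacian maps $C^\infty(\Omega)$ onto itself \cite{Mal}. So every smooth $(0,2)$-form is $\db$-exact, and $H^2(\Omega,\cO)=0$. By the exponential sequence, the given class belongs to a holomorphic line bundle.

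Choose any smooth metric on this bundle. If a local holomorphic frame has squared length $e^{-\psi}$, the left side of (\ref{eq:tracefree}) is $\frac14\Delta\psi$. Thus $\Delta\psi$ is a globally defined real function. Solve $\Delta\rho=\Delta\psi$ with $\rho\in C^\infty(\Omega)$ real, and multiply the metric by $e^{\rho}$.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $\mathcal S$ be any set of holes of $X$. For each $\Omega\in\mathcal S$, let an integer $n_\Omega\geq1$ and a class $c_\Omega\in H^2(\Omega;\Z)$ be given. There is a commuting essentially normal pair $C$ with $\sigma_e(C)\subseteq X$ such that
\[
\ind_C|_\Omega=-n_\Omega,\qquad c(C)|_\Omega=c_\Omega\qquad(\Omega\in\mathcal S),
\]
and such that $\sigma(C)$ misses the other components of $U$.
\end{proposition}

\begin{proof}
Let $M$ be the disjoint union of $n_\Omega$ copies of each $\Omega\in\mathcal S$, and let $\varphi$ be the inclusion on each copy. Use the flat metric in which $d\bar z_1,d\bar z_2$ are orthonormal. On one copy of $\Omega$, let $L$ be the bundle of Lemma \ref{lem:bundle} with Chern class $-c_\Omega$. On the other copies let $L$ be trivial.

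The adjoint of a maximal operator is minimal, so the test forms are dense in both $\cD^0$ and $\cD^2$. For a test section $w$,
\[
\|\db w\|^2=\sum_j\|\nabla_{\bar j}w\|^2,\qquad
\|\db^*(w\,d\bar z_1\wedge d\bar z_2)\|^2=\sum_j\|\nabla_jw\|^2 .
\]
By (\ref{eq:tracefree}) and integration by parts, these two quantities are equal. Hence each equals $\frac14\|\nabla w\|^2$, where $\nabla w$ consists of the four real covariant derivatives.

We have $|d|w||\leq|\nabla w|$ almost everywhere. The Sobolev inequality in $\R^4$ and H\"older's inequality therefore give, on each component of $M$,
\begin{equation}\label{eq:sobolev}
\int_F|w|^2\leq\kappa\operatorname{vol}(F)^{1/2}\|\nabla w\|^2
\end{equation}
for every measurable set $F$, with an absolute constant $\kappa$. The holes have finite total volume, so (\ref{eq:gap}) follows.

Each hole occurs only finitely often in $M$. So for every $\varepsilon>0$ there is a compact set $K\subset M$ whose complement meets each component in volume less than $\varepsilon$. By (\ref{eq:sobolev}), $\int_{M\setminus K}|w|^2\leq\kappa\varepsilon^{1/2}\|\nabla w\|^2$. Together with Rellich's theorem near $K$, this gives (\ref{eq:compact}).

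Let $C$ be the pair of Proposition \ref{prop:harmonic}. By (\ref{eq:homology}), $H_0$ and $H_2$ vanish throughout $U$, and $\dim H_1(C-\lambda)=\#\varphi^{-1}(\lambda)$. So the spaces $\ker D_\lambda^*$ form a vector bundle on each component, and $\Ind(C)$ is the negative of its class. It remains to identify this bundle.

For a Koszul cycle $(x_1,x_2)\in H\oplus H$, there is a unique $w\in\cE^0$ with
\[
\db w=(\varphi_1-\lambda_1)x_1+(\varphi_2-\lambda_2)x_2 .
\]
Up to sign, $w$ is the scalar component of the corresponding $b$-cocycle. Evaluation of scalar components on $\varphi^{-1}(\lambda)$ annihilates $b$-coboundaries. It maps the cocycles onto $\bigoplus_{\varphi(p)=\lambda}L_p$, as one sees by multiplying local holomorphic frames by the form (\ref{eq:weight}), with $\chi$ of small support. Counting dimensions, we conclude that
\[
\ker D_\lambda^*\ni(x_1,x_2)\longmapsto\big(w(p)\big)_{\varphi(p)=\lambda}
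\]
is an isomorphism. It is continuous in $(\lambda,x_1,x_2)$, by (\ref{eq:gap}) and interior elliptic estimates. Hence $\Ind(C)|_\Omega$ is the negative of the sum of the chosen line bundles, as required.
\end{proof}

\section{Essential normality and commuting lifts}\label{sec:main}

Throughout this section, $T$ is an essentially normal pair with $\sigma_e(T)=X$.

\subsection{Arbitrary spectra}

\begin{lemma}\label{lem:transfer}
Suppose that $C$ is a commuting essentially normal pair with $\sigma_e(C)\subseteq X$ and $\Ind(C)=\Ind(T)$. Then $T$ lifts.
\end{lemma}

\begin{proof}
Let $N$ be a commuting normal pair with $\sigma(N)=\sigma_e(N)=X$. By Proposition \ref{prop:BDF}, $T$ is unitarily equivalent to a compact perturbation of $C\oplus N$.
\end{proof}

Conditions (A) and (B) of the introduction make sense for the rank and Chern class of any element of $K^0(U)$.

\begin{lemma}\label{lem:realize}
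Suppose that $\xi\in K^0(U)$ satisfies (A) or (B) on each component of $U$, and satisfies (B) on $U_\infty$. Then $\xi=\Ind(C)$ for a commuting essentially normal pair $C$ with $\sigma_e(C)\subseteq X$.
\end{lemma}

\begin{proof}
All the holes lie in one ball. So the divisors on the components satisfying (B) add up to a bounded divisor on $U$. Apply Corollary \ref{cor:curves} to this divisor, apply Proposition \ref{prop:negative} to the other components, and take the direct sum.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $X\subset\C^2$ be any nonempty compact set, and let $T$ be an essentially normal pair with $\sigma_e(T)=X$. The following are equivalent:
\begin{enumerate}
\item $T\oplus C$ lifts for some commuting essentially normal pair $C$ with $\sigma_e(C)\subseteq X$.
\item $c(T)|_{U_\infty}$ is the class of a bounded divisor.
\end{enumerate}
If $\ind_T<0$ in every hole, and in particular if $X$ has no holes, these conditions hold if and only if $T$ itself lifts.
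\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{lem:divisor}, both $c(T\oplus C)$ and $c(C)$ restrict to classes of bounded divisors on $U_\infty$. Subtracting gives (2). The same lemma gives (2) when $T$ lifts.

Assume (2). The index vanishes on $U_\infty$, because $D_\lambda$ is invertible for large $\lambda$. If $\ind_T<0$ in every hole, then $T$ lifts by Lemmas \ref{lem:realize} and \ref{lem:transfer}. In general, Proposition \ref{prop:negative} gives a commuting essentially normal pair $C$ with $\sigma_e(C)\subseteq X$ whose spectrum misses $U_\infty$, and such that $\ind_T+\ind_C<0$ in every hole. The case just proved applies to $T\oplus C$.
\end{proof}

\subsection{Lifting without a summand}

\begin{theorem}\label{thm:main}
Assume that $X$ has at most one hole, or that $X$ has finitely many connected components and each of them has at most one hole. An essentially normal pair $T$ with $\sigma_e(T)=X$ is a compact perturbation of a commuting pair if and only if every component $\Omega$ of $\C^2\setminus X$ satisfies at least one of the following:
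\begin{enumerate}
\item[(A)] $\ind_T<0$ on $\Omega$;
\item[(B)] $\ind_T=0$ on $\Omega$, and $c(T)|_\Omega$ is the class of a bounded divisor;
\item[(C)] $\Omega$ is Stein covered.
\end{enumerate}
These conditions are sufficient for every $X$ with finitely many holes.
\end{theorem}

\begin{proof}
We begin with sufficiency. Take a direct sum $C'$ of pairs from Corollary \ref{cor:stein}, with enough summands that $\ind_{C'}>\ind_T$ in every Stein covered hole. The spectrum of $C'$ misses the other components. So $\Ind(T)-\Ind(C')$ satisfies (A) in the Stein covered holes and equals $\Ind(T)$ elsewhere. By Lemma \ref{lem:realize}, it equals $\Ind(C'')$ for a commuting essentially normal pair $C''$. Now apply Lemma \ref{lem:transfer} to $C'\oplus C''$.

Conversely, let $C$ be a commuting compact perturbation of $T$, and let $\Omega$ be a component of $U$. If $h_0(\Omega)=h_2(\Omega)=0$, then $\ind_T=-h_1(\Omega)$ on $\Omega$. So either (A) holds, or all the $h_i(\Omega)$ vanish and Lemma \ref{lem:divisor} gives (B). It remains to prove (C) when $h_0(\Omega)+h_2(\Omega)>0$.

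If $X$ has just one hole, this follows from Proposition \ref{prop:eigen}: the domain $R$ has bounded image, one sheet over $\Omega$, and no points over $U_\infty$.

Suppose instead that $X$ has components $X_1,\ldots,X_r$. Let $O_i$ be the hole of $X_i$, or the empty set if there is none. Since the $X_i$ are connected and disjoint, any two of the compact sets $X_i\cup O_i$ are disjoint, unless one lies in the hole of the other. By the Mayer--Vietoris sequence, two points of $U$ that are separated by $X$ are separated by some $X_i$. The holes of $X$ are therefore the nonempty sets
\[
\Omega_i=O_i\setminus K_i,\qquad K_i=\bigcup_{X_l\subset O_i}(X_l\cup O_l).
\]

The sets $O_i$ containing $\Omega$ are nested, and the smallest one has $\Omega_i=\Omega$. Let $O_j$ be the largest of them for which $h_0(\Omega_j)+h_2(\Omega_j)>0$. Let $\pi:R\to\C^2$ be given by Proposition \ref{prop:eigen} for $\Omega_j$.

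We claim that $\pi(R)\subseteq X_j\cup O_j$. Otherwise, the connected open set $\pi(R)$ contains points outside $X_j\cup O_j$ that are arbitrarily close to $X_j$. Such points lie in $U_\infty$, or in $\Omega_k$, where $O_k$ is the next larger hole. Then $h_0+h_2>0$ on that component. This is impossible for $U_\infty$, and for $\Omega_k$ it contradicts the choice of $j$.

Let $s:\Omega_j\to R$ be the inverse of $\pi$, and embed $R$ as a closed submanifold of some $\C^N$. The set $K_j$ is compact in $O_j$, and $O_j\setminus K_j$ is connected. By Hartogs' theorem and the identity theorem, $s$ extends to a holomorphic section $s:O_j\to R$. Its image is open, and is closed in $\pi^{-1}(O_j)$. Therefore
\[
\pi^{-1}(O_j)\setminus s(O_j)=\pi^{-1}(K_j)\setminus s(O_j)
\]
is both open and closed in $R$, and so it is empty. Thus $\pi$ maps $\pi^{-1}(U)$ biholomorphically onto $U\cap O_j$. This set is a union of components of $U$ and contains $\Omega$. Hence $\Omega$ is Stein covered.
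\end{proof}

By Alexander duality, the hypothesis holds for every closed topological manifold $X\subset\C^2$. The proof of necessity did not use essential normality, so we also obtain a statement about general commuting pairs.

\begin{corollary}
Let $X$ be as in Theorem \ref{thm:main}. Every commuting pair with essential spectrum in $X$ has the same index class as a commuting essentially normal pair with essential spectrum in $X$. The latter can be taken to be a direct sum of the models of Section \ref{sec:models}.
\end{corollary}

\begin{example}
Let $X$ be a topological $3$-sphere in $\C^2$, possibly wild, and let $\Omega$ be its hole. Then $H^2(U;\Z)=0$, so $T$ is classified by its index $n$ in $\Omega$. The pair $T$ lifts if and only if $n\leq0$ or $\Omega$ is pseudoconvex. Indeed, $X=\partial U_\infty$, so the domain $R$ of Proposition \ref{prop:eigen} must be $\Omega$ itself. When $\Omega$ is not pseudoconvex, the liftable classes form a half-line in $\Ext(X)\cong\Z$.
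\end{example}

\begin{example}
Let $X$ be polynomially convex. It has no holes. By the maximum principle, $U$ contains no bounded closed analytic curves. So $T$ lifts if and only if it is a compact perturbation of a commuting normal pair. For the real and imaginary parts of the unilateral shift, this recovers the familiar index obstruction.
\end{example}

For general $X$, our arguments give the following necessary condition for lifting. A hole that satisfies neither (A) nor (B) has exactly one sheet in some Stein Riemann domain that misses $U_\infty$. This domain need not be proper over the other holes. We do not know the exact condition that replaces (C) in that generality.

\section{Lin's theorem for commuting pairs}\label{sec:Lin}

By Lemma \ref{lem:divisor} and Proposition \ref{prop:BDF}, a commuting essentially normal pair whose spectrum is discrete outside its essential spectrum is a compact perturbation of a commuting normal pair. Lin \cite{Lin} proved that a single almost normal matrix is close to a normal one, uniformly in the size. Since commuting matrices have finite spectrum, one might expect the same for commuting pairs. We show that this is false. The obstruction is the winding number of Exel and Loring \cite{EL}, adapted to allow errors of small rank.

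\begin{theorem}
There are $\varepsilon>0$ and commuting pairs $T^{(m)}$ of contractive matrices such that
\[
\big\|[T_i^{(m)*},T_j^{(m)}]\big\|\to0\qquad(i,j=1,2),
\]
while each $T^{(m)}$ is at distance at least $\varepsilon$ from every commuting pair of normal matrices.
\end{theorem}

\begin{proof}
By rescaling, it is enough to find a bounded sequence. All implied constants are independent of $m$.

Choose a smooth function on $\R^2$ that equals $-t_1-t_2$ off a compact subset of $(0,1)^2$ and has exactly two critical points. These are to be a nondegenerate maximum $p$ and a nondegenerate saddle $q$, with $p_1\neq q_1$. In polar Morse coordinates about either point, the function is a constant plus $\rho^2g(\theta)$, where $g$ and $g'$ have no common zero. For small $\rho$, replace $\rho^2$ by a function with positive derivative that is linear near $0$. Call the result $\Phi$, and extend $\Phi+t_1+t_2$ periodically from the unit square.

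On the torus, away from $p$ and $q$, we have $a\leq|\nabla\Phi|\leq a^{-1}$ for some $a>0$, and $|\nabla^2\Phi|=O(1/\operatorname{dist}(\cdot,\{p,q\}))$. The winding number of $\nabla\Phi$ along a circle $t_1=\mathrm{const}$ is a fixed sign $\pm1$ for $t_1$ between $p_1$ and $q_1$, and is zero otherwise.

Put $N=m^3$, and let $\Phi_m$ be a mollification of $\Phi$ at scale $m^{-2}$. Let $(\xi_\alpha)$ be the standard basis of $\ell^2((\Z/N)^2)$, and let $\epsilon_1,\epsilon_2$ be the unit vectors of the lattice. Define
\[
T_j\xi_\alpha=e^{x_j(\alpha)}\xi_{\alpha+\epsilon_j},\qquad
x_j(\alpha)=N\Big(\Phi_m\Big(\frac{\alpha+\epsilon_j}{N}\Big)-\Phi_m\Big(\frac{\alpha}{N}\Big)\Big).
\]
These matrices commute, and they and their inverses are uniformly bounded. Let $r(\alpha)$ be the distance from $\alpha$ to $\{Np,Nq\}$. The values of $x_j$ at $\alpha$ and at a neighbouring site differ by $O(1/(m+r(\alpha)))$. In particular, $\|[T_i^*,T_j]\|=O(1/m)$.

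Let $x=\log|T_1|+i\log|T_2|$, the diagonal matrix with entries $x_1(\alpha)+ix_2(\alpha)$. For large $m$, we have $|x(\alpha)-\nabla\Phi(\alpha/N)|<a/2$ except at the $O(m^2)$ sites where $r(\alpha)=O(m)$. Let $u$ be a diagonal unitary with $x=u|x|$. Let $V$ be the unitary polar factor of $T_2$, and put $W=uVu^*V^*$. Then $W$ is diagonal, with entries $u(\alpha)\overline{u(\alpha-\epsilon_2)}$.

Fix a smooth function $h$ on the unit circle that equals the principal argument on the arc $|\zeta-1|\leq1$. A column $\alpha_1=\mathrm{const}$ with no exceptional sites contributes to $\tr h(W)$ exactly $2\pi$ times the winding number of $\nabla\Phi$. There are $O(m)$ other columns, and each contributes $O(m+\log N)$. Hence
\begin{equation}\label{eq:large}
|\tr h(W)|=2\pi|p_1-q_1|\,m^3+O(m^2).
\end{equation}

Suppose that $T'$ is a commuting normal pair within $\varepsilon$ of $T$. Define $x'$, $u'$ and $V'$ in the same way, with $u'$ a function of $x'$. Then $u'$ commutes with $V'$. In what follows, \emph{small} means that the norm tends to zero as $\varepsilon\to0$ and $m\to\infty$.

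The differences $x-x'$ and $V-V'$ are small. So $x'$ has at most $O(m^2)$ singular values below $a/4$. Put $f(z)=z/\max(|z|,a/4)$. Then $u-f(x)$ and $u'-f(x')$ have rank $O(m^2)$, while $f(x)-f(x')$ is small, since $x$ and $x'$ are normal. So $u-u'$ is small modulo rank $O(m^2)$.

Using principal logarithms, put
\[
u_s=u\exp(s\log u^*u'),\quad V_s=V\exp(s\log V^*V'),\quad W_s=u_sV_su_s^*V_s^*
\]
for $0\leq s\leq1$. Then $W_0=W$, $W_1=1$, $\det W_s=1$ and $\|\dot W_s\|\leq4\pi$. Moreover, $u_s-u$ is small modulo rank $O(m^2)$, and so is $W_s-1$. Thus, for a fixed small $\varepsilon$ and all large $m$, at most $O(m^2)$ eigenvalues of $W_s$ lie outside the arc $|\zeta-1|<1$.

Let $h'$ be the angular derivative of $h$. Since $\tr W_s^*\dot W_s=0$,
\[
\frac{d}{ds}\tr h(W_s)=-i\tr\big((h'-1)(W_s)\,W_s^*\dot W_s\big)=O(m^2).
\]
As $\tr h(W_1)=0$, it follows that $\tr h(W)=O(m^2)$. For large $m$ this contradicts (\ref{eq:large}).
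\end{proof}

\end{document}
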